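# Finite-time scaling of higher order coherence as witness of the order of exceptional points in Hermitian bosonic Kitaev models

Claude

*Autonomous unpublished manuscript*

## Abstract

Exceptional points (EPs) can hide in the equations of motion of a Hermitian quadratic bosonic Hamiltonian. For the bosonic Kitaev dimer, numerical work has suggested that they are signaled by a divergence of $D_\mu$, the parameter derivative of the second-order coherence averaged over a time $T$. We derive the law of this divergence for any number of modes. Away from degeneracies, and for a detector coupled to all modes, $D_\mu$ grows at most as $T$. In the dimer this rate is attained near a dense set of ordinary points, so divergence alone is not a witness. Near an EP of order $m$, the largest $|D_\mu|$ grows as $T^m$ for explicit initial states. We prove this for both kinds of second-order EP at which stability is generically lost, and for generic zero-frequency EPs of any higher order, when the remaining modes are stable. For $m\ge4$ we obtain the exact positions, heights and line shapes of the extrema at every order of coherence. For the dimer, growth faster than $T$ occurs in a parameter interval if and only if it contains an EP.

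## I. Introduction

An exceptional point (EP) is a parameter value at which eigenvectors of a matrix coalesce [1,2]. A Hermitian matrix has none. However, the Heisenberg equations of a Hermitian bosonic Hamiltonian with pairing terms are generated by a non-Hermitian core matrix, which can have EPs [3–5]. The bosonic Kitaev model is the standard example and has been realized experimentally [6,7]. He and Song proposed to detect its EPs after a quench, first through the particle number [8] and then through the second-order coherence of a dimer [9]. They computed numerically the derivative $D_\mu$ of the time-averaged coherence with respect to the chemical potential. They found a valley that deepens with the averaging time $T$, and extrapolated to a divergence at the EP.

Several related signatures are known. Steady-state coherence functions reveal EPs of dissipative bosonic systems [10,11]. In non-Hermitian systems, the recurrence time diverges at an EP [12], and infinite-time averages of normalized observables mark the transition [13]. A square-root singularity of such averages was recently derived for a lossy dimer [14]. For Hermitian quadratic Hamiltonians, the closest general result is that of Liu *et al.* [15]: at an EP of order $m$, the quantum Fisher information can grow as fast as $t^{4m-2}$. That result does not specify a measurement, and it rests on the $t^{m-1}$ growth of the field, which cancels in a normalized coherence function. None of these works gives the rate at which $D_\mu$ diverges, or decides whether its divergence requires an EP.

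In this work, we answer both questions analytically. Under the conditions stated below,

$$
\max_\mu|D_\mu|=O(T)\ \ \text{without an EP},\qquad \max_\mu|D_\mu|\asymp T^{m}\ \ \text{around an EP of order } m. \tag{1}
$$

The resulting witness has three features. First, it applies to any number of modes and measures the order of the EP as well as its position. Second, it uses a bounded observable that does not depend on detector efficiency. Third, it rejects the false signals that a test for divergence alone would accept.

The paper is organized as follows. Section II defines the models and their EPs. Section III solves the dynamics on both sides of an EP. Section IV derives Eq. (1) and applies it to the dimer. Section V summarizes the results and their limits.

## II. Model and exceptional points

The dimer of Ref. [9] is the case $N=2$ of the chain

$$
H=\sum_{j=1}^{N-1}(a_j^\dagger+a_j)(a_{j+1}^\dagger+a_{j+1})+\mu\sum_{j=1}^N a_j^\dagger a_j . \tag{2}
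$$

More generally, let $H=\frac12R^{T}h(\mu)R$, where $R=(x_1,\dots,x_N,p_1,\dots,p_N)^T$ and $a_j=(x_j+ip_j)/\sqrt2$. The matrix $h$ is real, symmetric and analytic in $\mu$.

For $\xi\in\mathbb C^{2N}$, write $A_\xi=\xi^TR$. The detector monitors a fixed normalized mode $a=\sum_j\phi_ja_j=A_w$. The Heisenberg equations give

$$
a(t)=A_{\xi(t)},\qquad \xi(t)=e^{tK}w,\qquad K=h\begin{pmatrix}0&-1\\1&0\end{pmatrix}. \tag{3}
$$

The core matrix $K$ is real, and its characteristic polynomial is even. If $a(t)=\sum_j(u_ja_j+v_ja_j^\dagger)$, the commutation relation gives $|\xi|^2=|u|^2+|v|^2=1+2|v|^2$.

We consider two kinds of EP at $\mu=\mu_c$.

(i) At a *zero-frequency EP of order $m$*, the eigenvalue $0$ has a single Jordan block of size $m$. This size is necessarily even.

(ii) At a *finite-frequency EP*, two nonzero eigenvalues $\pm i\Omega$ each have a single Jordan block of size $m=2$.

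The two cases with $m=2$ are the ways in which a generic one-parameter family loses stability [16]. We assume that all other eigenvalues are simple and imaginary. They remain so near $\mu_c$, because the spectrum is symmetric under $\lambda\to-\lambda^*$.

Near $\mu_c$, write the eigenvalues in a coalescing cluster as $\pm i\Omega(\mu)+\nu$. Here $\pm i\Omega(\mu)$ is their mean, and $\Omega=0$ in case (i). By the spectral symmetries, the $\nu$ are the roots of a real even polynomial

$$
\chi(\nu)=\nu^m+\chi_{m-2}\nu^{m-2}+\dots+\chi_0,\qquad \chi_0=\kappa\delta+O(\delta^2), \tag{4}
$$

where $\delta=\mu-\mu_c$. All $\chi_j$ are analytic and vanish at $\mu_c$. Let $P$ be the spectral projector of the cluster, which is also analytic [1], and let $L=(K\mp i\Omega)P$.

We impose two genericity conditions. The EP is crossed transversally, $\kappa\ne0$. The detector sees it, meaning that $L^{m-1}w\ne0$ at $\mu_c$ for at least one cluster.

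The chain (2) has squared frequencies $\mu\{\mu+4\cos[k\pi/(N+1)]\}$, with $k=1,\dots,N$. It therefore has zero-frequency EPs at $\mu_c=\pm4\cos[\pi/(N+1)]$, with $m=2$ and $\kappa=\mu_c$.

Every even order occurs in the Kitaev chain of Ref. [3], taken with equal hopping and pairing and supplied with two end terms:

$$
H'=\tfrac12p_1^2+\sum_{j=1}^{N-1}x_jp_{j+1}+\tfrac\mu2x_N^2 . \tag{5}
$$

Its equations of motion are $\dot x_{j+1}=x_j$, $\dot x_1=p_1$, $\dot p_j=-p_{j+1}$ and $\dot p_N=-\mu x_N$. Hence $\chi=\nu^{2N}-(-1)^N\mu$, and $\mu=0$ is an EP of order $2N$.

## III. Phase diagram

In this section, we show that an EP separates a region in which the leading amplitude of the field has nodes from a region in which it has none.

The dimer provides the physical picture. The modes $d_\pm=(a_1\pm a_2)/\sqrt2$ obey $i\dot d_\pm=\mu d_\pm\pm(d_\pm+d_\pm^\dagger)$, so

$$
d_\pm(t)=[\dot\sigma_\pm-i(\mu\pm1)\sigma_\pm]\,d_\pm\mp i\sigma_\pm d_\pm^\dagger,\qquad \sigma_\pm=\frac{\sin\omega_\pm t}{\omega_\pm}, \tag{6}
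$$

with $\omega_\pm^2=\mu(\mu\pm2)$. This gives the four regions of Ref. [9], separated by the EPs $\mu=0,\pm2$.

Just above $\mu=2$, one quadrature with the large amplitude $\sigma_-$ dominates the field, and normalized correlations sit on a plateau. They leave it only for a time of order one around each node $t=k\pi/\omega_-$. A time average therefore takes a step whenever a change of $\mu$ moves a node into the averaging window. We now derive the estimates that make this picture exact and general.

Below, $\mu$ lies in a small fixed neighborhood of $\mu_c$, and $\epsilon=|\chi_0|^{1/m}$. The letters $c,C$ denote positive constants independent of $\mu$, $t$ and $T$. The notation $X\asymp Y$ means $cY\le X\le CY$.

Polynomial division and the Cayley–Hamilton theorem give $\chi(\nu)P=(\nu-L)\sum_{j=0}^{m-1}\nu^jB_j$. The $B_j$ are analytic in $\mu$, and $B_j=L^{m-1-j}P$ at $\mu_c$. Cauchy's formula for $e^{tL}P$ then yields

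$$
\xi(t)=\sum_{j=0}^{m-1}y^{(j)}(t)\,\eta_j+r(t),\qquad y(t)=\frac1{2\pi i}\oint\frac{e^{\nu t}}{\chi(\nu)}\,d\nu . \tag{7}
$$

The function $y$ is real, and $r$ collects the remaining modes. At a zero-frequency EP, $\eta_j=B_jw$. At a finite-frequency EP, $\eta_j$ is the sum of $e^{\pm i\Omega t}B_jw$ over the two clusters.

In both cases $\eta_j$ and $r$ are bounded, and their $\mu$ derivatives are $O(1+t)$. The vectors $B_jw$ of a cluster seen by the detector are linearly independent. Projecting on that cluster and using $|\xi|\ge1$, we get

$$
|\xi|\asymp1+\sum_{j=0}^{m-1}|y^{(j)}| . \tag{8}
$$

Consider first the early times $t\ge1$ with $\epsilon t\le s_*$, where $s_*$ is a small constant. On the circle $|\nu|=1/t$ we have $\chi=\nu^m[1+O(s_*^m)]$, so this circle encloses all the roots. Using it as the contour in Eq. (7) gives

$$
y\asymp t^{m-1},\qquad |y^{(j)}|\le Ct^{m-1-j},\qquad |\partial_\mu y^{(j)}|\le Ct^{2m-1-j}. \tag{9}
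$$

At later times we use the variable $s=\epsilon t\ge s_*$. On either side of the EP, the polynomial $\epsilon^{-m}\chi(\epsilon\nu)=\nu^m\pm1+O(\epsilon^2)$ is analytic in $\epsilon$, where the sign is that of $\chi_0$. Its roots $\nu_i(\epsilon)$ are simple, so

$$
y=\epsilon^{1-m}f(s,\epsilon),\qquad f=\sum_iq_i(\epsilon)\,e^{\nu_i(\epsilon)s}, \tag{10}
$$

with analytic, nonzero $q_i$. For bounded $s$, we have $f=f_\pm+O(\epsilon^2)$, and likewise for its $s$ derivatives. Here

$$
f_\pm(s)=\sum_{k\ge0}\frac{(\mp1)^ks^{mk+m-1}}{(mk+m-1)!}=s^{m-1}E_{m,m}(\mp s^m), \tag{11}
$$

and $E_{m,m}$ is a Mittag-Leffler function. Let $\gamma=\max_i\operatorname{Re}\nu_i\ge0$ and $F=e^{-\gamma s}f$.

(i) In the region $\chi_0<0$, the function $f_-$ is positive, so there are no nodes. One real root dominates, and $F$ tends exponentially to a nonzero constant.

(ii) In the region $\chi_0>0$, the conjugate roots near $e^{\pm i\pi/m}$ dominate, and $F$ tends exponentially to a sinusoid. Thus $f_+$ has positive zeros $s_1<s_2<\cdots$ with asymptotically constant spacing. For $m=2$ they are $s_k=k\pi$. For $m=4$ they solve $\tan(s/\sqrt2)=\tanh(s/\sqrt2)$.

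These zeros are simple. This is known from the theory of Mittag-Leffler functions [17], and the compound-matrix method [18] gives a short proof. Put

$$
W_{ij}=f_+^{(i+1)}f_+^{(j)}-f_+^{(j+1)}f_+^{(i)} .
$$

Then $W_{ij}'=W_{i+1,j}+W_{i,j+1}$ and $W_{jj}=0$. Also $W_{im}=W_{0i}$, because $f_+^{(m)}=-f_+$. The $W_{ij}$ with $0\le i<j<m$ therefore obey a closed linear system with nonnegative coefficients. Their only nonzero initial value is $W_{m-2,m-1}(0)=1$, so all their Taylor coefficients are nonnegative. The series of $W_{01}=f_+'^2-f_+f_+''$ starts with $s^{2m-4}/[(m-1)!(m-2)!]$. Hence $W_{01}>0$ for $s>0$, which excludes a double zero.

In both regions it follows that

$$
|F|+|\partial_sF|\asymp1\qquad(s\ge s_*). \tag{12}
$$

For large $s$ this comes from the dominant roots. For bounded $s$ it comes from continuity at $\epsilon=0$.

By Eq. (12), $F$ has a slope bounded away from zero wherever it is small, and it passes near zero a bounded number of times per unit length. The set $|F|<\vartheta$ thus has measure at most $C\vartheta$ in any unit interval. Over such an interval,

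$$
\int\frac{\epsilon\,ds}{(|F|+\epsilon)^2}\le C,\qquad\int\frac{\epsilon\,ds}{|F|+\epsilon}\le C\epsilon\ln\frac1\epsilon . \tag{13}
$$

Finally, differentiating Eq. (10) at fixed $t$ gives

$$
\partial_\mu y^{(j)}=\frac{\partial_\mu\chi_0}{m\chi_0}\,\epsilon^{1-m+j}\left(1-m+j+s\partial_s+\epsilon\partial_\epsilon\right)\partial_s^jf . \tag{14}
$$

Define the envelope $\mathcal N=\epsilon^{1-m}e^{\gamma s}$, which satisfies $\mathcal N\epsilon\ge1$. Equations (8), (10), (12) and (14) imply, for $s\ge s_*$,

$$
|\xi|\ge c\,\mathcal N(|F|+\epsilon),\qquad|y^{(j)}|\le C\mathcal N\epsilon^j,\qquad|\partial_\mu y^{(j)}|\le C\mathcal N\epsilon^{j-m}s . \tag{15}
$$

## IV. Higher-order coherence functions

In this section, we derive Eq. (1). The initial state is independent of $\mu$ and has finite moments. For $l\ge0$ detections at time zero and $n\ge1$ detections at time $t$, define

$$
g_{l,n}(t)=\frac{\langle a^{\dagger l}\,a^\dagger(t)^n\,a(t)^n\,a^l\rangle}{\langle a^\dagger a\rangle^l\,\langle a^\dagger(t)a(t)\rangle^n},\qquad D_\mu=\frac{\partial}{\partial\mu}\,\frac1T\int_0^Tg_{l,n}\,dt . \tag{16}
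$$

The functions $g^{(2)}(0,t)$ and $g^{(2)}(t,0)$ of Ref. [9] are $g_{0,2}$ and $g_{1,1}$. We write $g$ for any $g_{l,n}$ and take $T\ge1$.

We require that the detected mode is never empty, in the sense that

$$
\langle a^\dagger(t)a(t)\rangle\ge c\,|\xi(t)|^2 . \tag{17}
$$

For a product of thermal states with occupations $\bar n_j>0$, this holds with $c=\min_j\bar n_j$. We verify it below for the other states that we use.

By Eq. (3), $g=G(\xi(t))$. The function $G$ is independent of $\mu$ and unchanged when $\xi$ is multiplied by a nonzero complex number. It is smooth on the cone defined by Eq. (17). Its differential there satisfies

$$
\|dG_\xi\|\le C/|\xi|,\qquad dG_\xi(\xi)=0 . \tag{18}
$$

### A. Upper bounds

(i) *Let $K$ have a continuously differentiable eigenbasis on a compact interval of $\mu$, and let no component of $w$ in this basis vanish. Then, on that interval,*

$$
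|D_\mu|\le CT . \tag{19}
$$

Indeed, expansion in the eigenbasis gives $|\xi|\ge c\max_j|e^{\lambda_jt}|$ and $|\partial_\mu\xi|\le C(1+t)\max_j|e^{\lambda_jt}|$. By Eq. (18), $|\partial_\mu g|\le C(1+t)$. This holds in stable and unstable regions alike.

(ii) *Near an EP of order $m$, as defined in Sec. II,*

$$
|D_\mu|\le CT\,[\min(T,1/\epsilon)]^{m-1}\le CT^m . \tag{20}
$$

To show this, write $\xi=y\eta_0+\zeta$. Equations (7), (8) and (18) give

$$
\partial_\mu g=\partial_\mu y\;dG_\xi(\eta_0)+\sum_{j\ge1}\partial_\mu y^{(j)}\,dG_\xi(\eta_j)+O(1+t). \tag{21}
$$

Normalization suppresses the first term. Since $y\,dG_\xi(\eta_0)=-dG_\xi(\zeta)$ and $|\xi|\le C(|y|+|\zeta|)$,

$$
|dG_\xi(\eta_0)|\le\frac C{|\xi|}\min\left(1,\frac{|\zeta|}{|y|}\right)\le\frac{C|\zeta|}{|\xi|^2}.
$$

For $t\le1$, $\partial_\mu g$ is bounded. At the early times of Eq. (9) we have $|\zeta|\le Ct^{m-2}$, and at later times Eq. (15) gives $|\zeta|\le C\mathcal N\epsilon$. Therefore

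$$
|\partial_\mu g|\le C(1+t)^{m-1}\qquad(s\le s_*), \tag{22}
$$

$$
|\partial_\mu g|\le\frac{Cs}{\epsilon^m}\left[\frac{\epsilon}{(|F|+\epsilon)^2}+\frac{\epsilon}{|F|+\epsilon}\right]+Ct\qquad(s\ge s_*). \tag{23}
$$

The three terms of Eq. (23) bound the three terms of Eq. (21), in order.

If $\epsilon T\le s_*$, Eq. (22) gives $|D_\mu|\le CT^{m-1}$. Otherwise, we integrate Eq. (23) with $dt=ds/\epsilon$ and use Eq. (13). The result is at most $C\epsilon^{-m-1}(\epsilon T)^2+CT^2$, and the early times add at most $C\epsilon^{-m}$. Division by $T$ proves Eq. (20).

### B. Second-order exceptional points

We next show that the bound (20) is attained for $m=2$. *Suppose that there is a constant $g_\infty$ such that*

$$
g_\infty-g(t)\asymp|\xi(t)|^{-2}\qquad\text{for }\chi_0>0 . \tag{24}
$$

*Then, for every large $T$, there is a value of $\mu$ with*

$$
D_\mu/\kappa\le-cT^2,\qquad\mu=\mu_c+\frac{\pi^2}{\kappa T^2}+O(T^{-3}). \tag{25}
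$$

In this region $y=\sin(\epsilon t)/\epsilon$. Let $\mu_0$ and $\mu_\Delta$ be the parameters for which the first node $\pi/\epsilon$ equals $T$ and $T+\Delta$, respectively. Take $T\ge2\Delta>0$.

On $[T/2,T]$, Eq. (8) gives $|\xi|^2\asymp1+(\pi/\epsilon-t)^2$, with constants independent of $\Delta$. Hence $\int_{T/2}^T(g_\infty-g)\,dt$ is at least some $c_1>0$ at $\mu_0$, and at most $C/\Delta$ at $\mu_\Delta$. Fix $\Delta$ so that $C/\Delta\le c_1/2$.

The two parameters satisfy $\kappa(\mu_0-\mu_\Delta)=2\pi^2\Delta\,T^{-3}[1+o(1)]$. Between them, on $[0,T/2]$, we have $s\le\pi/2$ and $F=\sin s$. Equations (22) and (23) then give $|\partial_\mu g|\le CT$, so the integral over $[0,T/2]$ changes only by $O(1/T)$.

For large $T$, the average of $g$ is thus lower at $\mu_0$ than at $\mu_\Delta$ by at least $c_1/(4T)$. The mean value theorem gives Eq. (25).

One preparation satisfies Eq. (24) for every Hamiltonian. Place a single boson on a random site, $\rho=N^{-1}\sum_ja_j^\dagger|0\rangle\langle0|a_j$. Then $\langle a^\dagger(t)a(t)\rangle=|v|^2+|\xi|^2/N$, which verifies Eq. (17). Since $a\rho a^\dagger=|0\rangle\langle0|/N$,

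$$
g_{1,1}=\frac{N|v|^2}{1+(N+2)|v|^2}=\frac N{N+2}\left[1-\frac1{1+(N+2)|v|^2}\right]. \tag{26}
$$

This has the form (24), because $|\xi|^2=1+2|v|^2$. For this preparation, $\max_\mu|D_\mu|\asymp T^2$ at every second-order EP of either kind.

### C. Higher-order exceptional points

For $m\ge4$, the full asymptotic form can be found. With $\eta_0$ and $\eta_1$ evaluated at $\mu_c$, define the line shape

$$
\Phi(\tau)=G(\tau\eta_0+\eta_1)-G(\eta_0), \tag{27}
$$

which vanishes as $\tau\to\pm\infty$. *As $T\to\infty$, uniformly near $\mu_c$,*

$$
\frac{D_\mu}{T^m}=\frac\kappa m\sum_{k\ge1}\frac{\Phi(T-s_k/\epsilon)}{s_k^m}+o(1)\qquad\text{for }\chi_0>0, \tag{28}
$$

*and $D_\mu/T^m=o(1)$ for $\chi_0\le0$. Consequently,*

$$
\lim_{T\to\infty}\frac{\max_\mu|D_\mu|}{T^m}=\frac{|\kappa|}{m\,s_1^m}\max_\tau|\Phi(\tau)| . \tag{29}
$$

*If $\Phi\not\equiv0$, the maximum lies at $\mu=\mu_c+s_1^m/(\kappa T^m)+O(T^{-m-1})$.*

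To derive this, fix $M$ and first take $s_*\le\epsilon T\le M$. By Eqs. (13), (22) and (23), the early times and the last two terms of Eq. (21) contribute $O(T^{m-1}\ln T)$ to $D_\mu$. For $\chi_0<0$, $F$ is bounded away from zero, so the first term contributes only $O(T^{m-1})$.

For $\chi_0>0$, write $t=t_k+\tau$, where $t_k=s_k/\epsilon$ is the nearest node. Since the zeros are simple, $|F|+\epsilon\ge c\epsilon(1+|\tau|)$. The first term of Eq. (21) is therefore at most $C\epsilon^{-m-1}/(1+\tau^2)$. At fixed $\tau$, Eqs. (7), (10) and (14) give

$$
\xi=\epsilon^{2-m}f_+'(s_k)\,[\tau\eta_0+\eta_1+O(\epsilon)],\qquad\partial_\mu y=\frac\kappa m\,\epsilon^{1-2m}\,[s_kf_+'(s_k)+O(\epsilon)].
$$

The bounded term $r$ drops out here because $m\ge4$. The first formula also shows that the vectors in Eq. (27) lie in the closed cone on which $G$ is smooth.

It follows that $\epsilon^{m+1}$ times the first term of Eq. (21) tends to $(\kappa s_k/m)\Phi'(\tau)$. By dominated convergence,

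$$
D_\mu=\frac{\kappa}{m\epsilon^m}\sum_{s_k\le M+1}\frac{t_k}T\,\Phi(T-t_k)+o(T^m).
$$

A term matters only when $T-t_k$ stays bounded. In that case $t_k/T\to1$ and $\epsilon T\to s_k$. This proves Eq. (28) in the chosen range.

For $\epsilon T<s_*$, both sides of Eq. (28) tend to zero. For $\epsilon T>M$, the left side is $O(M^{1-m})$ by Eq. (20), for either sign of $\chi_0$. On the right side, the terms with $s_k\le M/2$ have arguments of at least $T/2$ and tend to zero, while the others sum to $O(M^{1-m})$. Letting $M\to\infty$ gives the uniform statement. For $\epsilon T\le M$, different nodes are separated by times of at least order $T$, so only one term contributes at a time. Equation (29) follows.

It remains to show that $\Phi\not\equiv0$. We evaluate it for $g_{0,n}$, with any $n\ge2$, in any zero-mean Gaussian state obeying Eq. (17).

Choose a real Jordan chain at $\mu_c$, with $Ke_1=0$ and $Ke_{j+1}=e_j$, and put $X_j=A_{e_j}$. If $Pw=\alpha e_m+\beta e_{m-1}+\cdots$, then $\eta_0=\alpha e_1$ and $\eta_1=\alpha e_2+\beta e_1$.

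The commutator $[X_1(t),X_3(t)]=[X_1,X_3]+t[X_1,X_2]$ is conserved, so $[X_1,X_2]=0$. Thus $X_1$ and $X_2$ are ordinary jointly Gaussian variables. By the uncertainty relation, every nonzero real combination of them has positive variance. We can therefore write $X_2=b_0X_1+b_1X_\perp$ with $b_1>0$, where $X_\perp$ is an independent copy of $X_1$.

Set $b_2=\operatorname{Im}(\beta/\alpha)$ and $\tilde\tau=\tau+b_0+\operatorname{Re}(\beta/\alpha)$. Then

$$
A_{\tau\eta_0+\eta_1}=\alpha\,[(\tilde\tau+ib_2)X_1+b_1X_\perp].
$$

For this complex Gaussian variable $A$, let $\varrho=|\langle A^2\rangle|/\langle|A|^2\rangle$. Computing its moments in polar coordinates along its principal axes gives

$$
\Phi=\frac{n!}{2\pi}\int_0^{2\pi}(1+\varrho\cos\theta)^n\,d\theta-(2n-1)!!,\qquad\varrho^2=1-\frac{4b_1^2b_2^2}{(\tilde\tau^2+b_1^2+b_2^2)^2}. \tag{30}
$$

This expression increases strictly with $\varrho$ and vanishes at $\varrho=1$. Hence $\Phi<0$ whenever $b_2\ne0$. For $n=2$ it reduces to $\varrho^2-1$, a squared Lorentzian.

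The condition $b_2\ne0$ holds for almost every detected mode. The numbers $\alpha$ and $\beta$ are complex-linear functions of $(\phi_1,\dots,\phi_N)$. They are independent over the reals, because they arise from independent real covectors. If the holomorphic ratio $\beta/\alpha$ were real on an open set, it would be a real constant, contradicting this independence. So $\operatorname{Im}(\alpha^*\beta)$ is a nonzero polynomial, and its zero set has measure zero.

As an example, take the chain (5) with $N\ge2$ and equal thermal occupations, and detect $a=(a_N+ia_{N-1})/\sqrt2$. Up to signs, $X_1=p_N$ and $X_2=p_{N-1}$, while $\beta/\alpha=i$. For $g_{0,2}$ at any positive occupation,

$$
\Phi(\tau)=-\frac4{(\tau^2+2)^2},\qquad\max_\mu|D_\mu|=\frac{1+o(1)}{2N}\left(\frac T{s_1}\right)^{2N}. \tag{31}
$$

### D. The dimer

We return to the setting of Ref. [9], with $a=a_1$ and the initial state $d_+^\dagger|0\rangle$. Put

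$$
S_\pm=\sigma_\pm^2,\qquad Z=\sigma_+\dot\sigma_+\sigma_-\dot\sigma_-,\qquad Q=1+3S_++S_- .
$$

The two modes are uncorrelated, and their odd moments vanish. At time $t$, Eq. (6) gives

$$
\begin{aligned}
&\langle d_+^\dagger d_+\rangle=1+3S_+,&&\langle d_+^{\dagger2}d_+^2\rangle=9S_++15S_+^2,\\
&\langle d_-^\dagger d_-\rangle=S_-,&&\langle d_-^{\dagger2}d_-^2\rangle=S_-+3S_-^2,
\end{aligned}
$$

and $\operatorname{Re}\langle d_+^{\dagger2}d_-^2\rangle=-3Z-3(\mu^2-1)S_+S_-$. Since $\langle a^\dagger(t)a(t)\rangle=Q/2$ and $|\xi|^2=1+S_++S_-$, Eq. (17) holds. The two coherence functions are

$$
g_{0,2}=3-\frac{3+9S_++12S_+^2+S_-+6\mu^2S_+S_-+6Z}{Q^2},\qquad g_{1,1}=\frac{S_++S_-}Q . \tag{32}
$$

(i) Just above $\mu=2$, $S_+$ is bounded and $|Z|\le\sqrt{S_+S_-}$. Because $24z^2-6z\ge-3/8$, the numerator of $3-g_{0,2}$ is at least $S_-+21/8$. Also $1-g_{1,1}=(1+2S_+)/Q$. Both functions satisfy Eq. (24), so $D_\mu$ has a valley of depth $\asymp T^2$ at

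$$
\mu=2+\frac{\pi^2}{2T^2}+O(T^{-3}). \tag{33}
$$

This proves the divergence inferred in Ref. [9] and determines its rate.

The divergence belongs to the moving valley and is absent at the EP itself. At $\mu=2$ we have $S_-=t^2$ and $\partial_\mu S_-=-2t^4/3$. Up to terms $O(1/t)$,

$$
\partial_\mu g_{0,2}=-\tfrac23(1+24S_+),\qquad\partial_\mu g_{1,1}=-\tfrac23(1+2S_+).
$$

The time average of $S_+$ is $1/16$, so $D_2$ tends to the finite values $-5/3$ and $-3/4$, respectively.

(ii) Just below $\mu=-2$, we have $S_-\le1/8$. Using $16z^2-6z\ge-9/16$, we find

$$
Q^2\left(\tfrac53-g_{0,2}\right)=\tfrac53+S_+-\tfrac53S_--\tfrac43S_-^2+(6\mu^2-8)S_+S_-+6Z\ge S_++\tfrac78 .
$$

Also $\frac13-g_{1,1}=(1-2S_-)/(3Q)$. Equation (24) holds again. Since now $\kappa=-2$, there is a peak of height $\asymp T^2$. The plateau values $3$ and $5/3$ are the known ones for an amplified vacuum and an amplified single photon [19].

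(iii) At $\mu=0$ there are two Jordan blocks, so we compute directly. Here $S_\pm=t^2$, $\partial_\mu S_\pm=\mp2t^4/3$ and $\partial_\mu Z=0$. Equation (32) gives $\partial_\mu g_{0,2}=t^2/2+O(1)$ and $\partial_\mu g_{1,1}=t^2/6+O(1)$. Hence $D_0\simeq T^2/6$ and $T^2/18$, respectively.

(iv) At every other $\mu$, the four eigenvalues of $K$ are distinct, and all of them appear in Eq. (6). Equation (19) therefore applies.

*Thus, on a compact interval whose endpoints are not EPs, $\max_\mu|D_\mu|$ is $O(T)$ if the interval contains no EP, and is at least $cT^2$ for large $T$ if it contains one.*

Finally, we show that linear growth does occur without an EP. Let $\mu<-2$ or $\mu>1+\sqrt2$, so that both frequencies are real and $\omega_->1$. With $\theta_\pm=2\omega_\pm t$,

$$
Q=Q_0-Q_+\cos\theta_+-Q_-\cos\theta_-,\qquad1-2S_-=1-\omega_-^{-2}+\omega_-^{-2}\cos\theta_-,
$$

where $Q_\pm>0$ and $Q_0=1+Q_++Q_-$. Expanding $1/Q$ in a geometric series shows that all Fourier coefficients $\Gamma_{jk}$ of $(1-2S_-)/(3Q)$ are strictly positive. They and their $\mu$ derivatives decay exponentially. With $\varpi_{jk}=2(j\omega_++k\omega_-)$ and $\operatorname{sinc}z=(\sin z)/z$,

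$$
\frac1T\int_0^Tg_{1,1}\,dt=\frac13-\sum_{j,k\in\mathbb Z}\Gamma_{jk}\operatorname{sinc}(\varpi_{jk}T).
$$

Suppose that $\omega_+/\omega_-=\sqrt{(\mu+2)/(\mu-2)}$ is rational at $\mu_r$. Dominated convergence gives

$$
\lim_{T\to\infty}\frac{D_{\mu_r+z/T}}T=-\frac d{dz}{\sum_{j,k}}'\,\Gamma_{jk}\operatorname{sinc}(z\,\partial_\mu\varpi_{jk}), \tag{34}
$$

where the primed sum runs over $(j,k)\ne(0,0)$ with $\varpi_{jk}(\mu_r)=0$. For these terms $\partial_\mu\varpi_{jk}\ne0$, because the frequency ratio has a nonzero derivative.

The primed sum is even in $z$, positive at $z=0$, and tends to zero at infinity. Its derivative therefore takes both signs. A valley of depth proportional to $T$ converges to each such $\mu_r$, for example to $\mu_r=5/2$ and $10/3$. These points are dense in the stated ranges, and none is an EP.

## V. Summary

We have derived the finite-time scaling of averaged coherence functions near the EPs hidden in Hermitian quadratic bosonic Hamiltonians. A valley that deepens without bound does not by itself identify an EP, since frequency resonances also produce one. The growth exponent does identify it. The exponent is at most one at regular points, and for the preparations given here it equals the order $m$ at an EP. A node of the leading amplitude enters the averaging window and changes the average by an amount of order $1/T$, over a parameter range of order $T^{-m-1}$. For $m\ge4$, the zeros of $E_{m,m}$ fix the positions and relative heights of the resulting extrema.

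The analysis does not cover finite-frequency EPs of order above two, EPs masked by another unstable mode, dissipation or interactions. Multiple Jordan blocks at one eigenvalue were treated only at the point $\mu=0$ of the dimer, where we obtained a lower bound. We have not analyzed the number of measurements needed to resolve the steps, and we claim no metrological advantage.
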